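\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{Beyond first-order instance optimality:\\ sharp expected stopping times for robust hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{saha2026} recently tested a total variation ball on $d$ symbols against its entire complement. Write $\Gamma(S)$ for the KL divergence from an alternative $S$ to the null. Their expected stopping time has the optimal leading term as the level $\alpha$ vanishes (the Wald setting), and the optimal order as $\Gamma(S)$ vanishes (the Farrell setting). We determine the achievable values of $\Gamma(S)\E_S\tau$ up to an additive constant, uniformly in $\alpha$ and in the scale of $\Gamma(S)$. The answer depends on a local dimension $k=k(S)$, which is one plus the number of unclipped likelihood ratios. Up to bounded terms, the optimum is $\log(1/\alpha)+\frac k2\log\log(1/\alpha)$ in the Wald setting and $(1-\alpha)[\log\log(1/\Gamma)+(2+\frac k2)\log\log\log(1/\Gamma)]$ in the Farrell setting. One family of randomized tests attains both. We also give an e-process with $O(\log d)$ update time and an explicit finite-sample bound, in which $\log(1/\alpha)$ and $\log\log(1/\Gamma)$ both have coefficient one. The first-order results hold for closed convex nulls, and the finer ones extend to polytopes.
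\end{abstract}

\section{Introduction}

Robust tests are classically tuned to a least favorable pair of distributions \citep{huber1965}. A more demanding goal is to test a null class $\cP_0$ against everything outside it, and to stop almost as early as one could if the true alternative $S$ were known. The benchmark is then the information number
\[
\Gamma(S)=\inf_{R\in\cP_0}\KL(S\|R).
\]
We call $\Gamma(S)\E_S\tau$ the \emph{cost} of the test $\tau$ at $S$. It is the expected sample size, measured in nats. Every level-$\alpha$ test has cost at least $\log(1/\alpha)$, and we ask how much more must be paid for not knowing $S$.

The main model is that of \citet{saha2026}. Observations are i.i.d.\ on $\{1,\dots,d\}$ with $d\ge2$, the probability simplex is $\Delta_d$, and
\begin{equation}\label{eq:ball}
\cP_0=\{R\in\Delta_d:\TV(R,P)\le\epsilon_0\},\qquad \min_iP_i>0,\quad 0<\epsilon_0<1-\min_iP_i .
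\end{equation}
Their Corollary 3.3 gives a test whose cost is $(1+o(1))\log(1/\alpha)$ at each fixed full-support $S$ as $\alpha\downarrow0$, and $O(\log\log(1/\Gamma(S)))$ for fixed $\alpha$ as $\Gamma(S)\downarrow0$. The constant in the second bound depends on the geometry of the ball. This leaves open the price of adaptation in the first regime, the leading constant in the second, and the optimal behavior between them.

We answer these questions with a bounded error. For an explicit integer $k(S)\in\{1,\dots,d-1\}$, the optimal cost is
\begin{align}
\text{Wald:}\quad&\log\frac1\alpha+\frac{k(S)}2\log\log\frac1\alpha+O(1),\label{eq:introW}\\
\text{Farrell:}\quad&(1-\alpha)\Big[\log\log\frac1{\Gamma(S)}+\Big(2+\frac{k(S)}2\Big)\log\log\log\frac1{\Gamma(S)}\Big]+O(1).\label{eq:introF}
\end{align}
The upper bounds hold at every alternative. The lower bounds hold at almost every alternative in \eqref{eq:introW}, and along sequences of alternatives in \eqref{eq:introF}. Some such qualification is unavoidable, because a test can be tuned to any one alternative. Both formulas come from a single nonasymptotic description of the achievable costs.

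\subsection{Background on e-variables, test supermartingales and one-sided tests}

An \emph{e-variable} is a function $E\ge0$ on the alphabet with $\sum_iR_iE(i)\le1$ for all $R\in\cP_0$. Products of predictably chosen e-variables, and mixtures of such products, are \emph{test supermartingales}: they are nonnegative, start at one, and are supermartingales under every null law. A \emph{level-$\alpha$ test} is a stopping time $\tau\in\{1,2,\dots,\infty\}$ with $\Pp_R(\tau<\infty)\le\alpha$ for all $R\in\cP_0$. The filtration $(\cF_n)$ may include independent randomization. By Ville's inequality, $\tau_\alpha(M)=\inf\{n:M_n\ge1/\alpha\}$ has level $\alpha$ for every test supermartingale $M$. A test with finite cost at $S$ has power one there.

\subsection{Related work}

\paragraph{Instance-optimal testing.}
We build directly on \citet{saha2026}, from whom we take the clipped oracle, the predictable plug-in bet, accounts opened at dyadic times, and the data structure. The first-order Wald problem is now understood on general sample spaces \citep{ramdas2026,degenne2026}. \citet{agrawal2025} prove general Wald and Farrell lower bounds, the latter up to a constant factor, and list higher-order optimality in both regimes as open.

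\paragraph{Sharp results for one parameter.}
In one-parameter exponential families, the sharp first-order constant near the boundary is due to \citet{farrell1964}. It already contains the null probability of never stopping, which is the origin of our factor $1-\alpha$. \citet{robbins1974} study plug-in tests of power one. The term $\frac12\log\log(1/\alpha)$ and its optimality go back to \citet{pollak1975} and \citet{pollak1978}. For betting tests with bounded payoffs, \citet{orabona2026} characterizes optimal priors through the expected stopping time. He also proves a lower bound over a range of betting scales, in which the costs of rejecting and of identifying the scale add. We therefore do not claim the additive first-order law as new in one dimension. Triple logarithms are familiar in crossing boundaries; see \citet{balsubramani2026} for a recent account. To our knowledge, the characterization with bounded remainder and the coefficient $2+k/2$ in \eqref{eq:introF} are new even for $k=1$.

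\paragraph{Universal coding.}
We use the predictor of \citet{kt1981}. Delaying its start to obtain an iterated logarithm is the idea behind the switch distribution \citep{erven2012,pas2018}. Our lower bound is a stopped, scale-by-scale form of the converse of \citet{rissanen1984}. The successive corrections in our randomized test are in the spirit of the Bernoulli factory of \citet{keane1994}.

\subsection{Contributions}
\begin{enumerate}[label=(\roman*)]
\item \textbf{An explicit finite-sample bound.} One e-process has cost at most $(1+o(1))[\log(1/\alpha)+\log\log(1/\Gamma(S))]$, uniformly as the bracket grows. The null may be any closed convex set containing a full-support law, and $S$ may have zero coordinates (Theorem~\ref{thm:finite}).
\item \textbf{The achievable costs up to a constant.} Every nonincreasing way of spreading $\alpha$ over the scales of $\Gamma$ gives an achievable cost profile (Theorem~\ref{thm:upper}). Every test is bounded below by a profile of the same form (Theorem~\ref{thm:lower}).
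\item \textbf{Exact expansions in both regimes.} One family of tests attains \eqref{eq:introW} and \eqref{eq:introF}, and neither can be improved by an unbounded term (Corollary~\ref{cor:main}).
\item \textbf{Logarithmic-time implementation.} For the ball, the e-process in (i) takes $O(\log d)$ time per observation. It attains \eqref{eq:introW} at almost every alternative (Propositions~\ref{prop:wald} and~\ref{prop:comp}).
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:process} introduces the e-process. Section~\ref{sec:optimal} determines the optimal cost, Section~\ref{sec:impl} treats computation, and Section~\ref{sec:disc} discusses limitations. Proofs are in Appendix~\ref{app:proofs}, and Appendix~\ref{app:poly} covers polytopes.

\section{Clipped-Kelly e-process with staggered capital}\label{sec:process}

Unless we specify the ball \eqref{eq:ball}, the null $\cP_0\subsetneq\Delta_d$ is any closed convex set containing a full-support vector. Put
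\[
\kappa=\max_i\log\frac1{\max_{R\in\cP_0}R_i}.
\]
Every e-variable satisfies $\log E\le\kappa$. Since $\Gamma$ is convex, its maximum is attained at a vertex of $\Delta_d$, so also $\Gamma\le\kappa$. For the ball, $\kappa\le\log(1/\epsilon_0)$. For $S\notin\cP_0$ and $j\ge0$, write
\[
L=\log(1/\alpha),\qquad m_j=2^j,\qquad j(S)=\min\{j\ge0:m_j\Gamma(S)\ge d\},\qquad x(S)=1+\log(j(S)+2).
\]
We call $j(S)$ the \emph{scale} of $S$. We have
\begin{equation}\label{eq:scale}
d\le m_{j(S)}\Gamma(S)\le2d+\kappa,
\end{equation}
and $x(S)=\log\log(1/\Gamma(S))+O(1)$ as $\Gamma(S)\downarrow0$.

\subsection{The pointwise oracle and its local dimension}

For full-support $U$, the minimizer $R_U$ of $\KL(U\|\cdot)$ over $\cP_0$ is unique and has full support. The first-order condition says that $E_U=U/R_U$ is an e-variable. For every $S\in\Delta_d$,
\begin{equation}\label{eq:mismatch}
\sum_iS_i\log E_U(i)=\KL(S\|R_U)-\KL(S\|U)\ge\Gamma(S)-\KL(S\|U).
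\end{equation}
In the other direction, Jensen's inequality gives $\sum_iS_i\log E(i)\le\Gamma(S)$ for every e-variable $E$.

For the ball and full-support $U\notin\cP_0$, \citet[Lemma 2.1 and Theorem 2.2]{saha2026} show that there are unique $0<c_-<1<c_+$ with
\begin{equation}\label{eq:thresholds}
\sum_i(c_-P_i-U_i)_+=c_-\epsilon_0,\qquad\sum_i(U_i-c_+P_i)_+=c_+\epsilon_0,
\end{equation}
and that $E_U(i)$ equals $U_i/P_i$ clipped to $[c_-,c_+]$. Let $I_-=\{i:U_i/P_i\le c_-\}$ and $I_+=\{i:U_i/P_i\ge c_+\}$. Define the \emph{local dimension}
\[
k(U)=1+\#\{i:c_-<U_i/P_i<c_+\}.
\]
Call $U$ \emph{regular} if it has full support and no ratio $U_i/P_i$ equals a threshold. If $S\notin\cP_0$ has a zero coordinate, let $k(S)$ be the lower limit of $k(U)$ as full-support $U$ tend to $S$. For a null other than the ball, we simply put $k(S)=d-1$.

The local dimension enters the upper and lower bounds through two notions. First, a partition $\pi$ of the alphabet sends a law $S$ to its vector $S^\pi$ of cell probabilities. Let $\Gamma_\pi(S)=\inf_{R\in\cP_0}\KL(S^\pi\|R^\pi)$, and call $\pi$ \emph{sufficient} for $S$ if $\Gamma_\pi(S)=\Gamma(S)$. The partition into singletons is always sufficient. Second, a set $\cK\subset\Delta_d\setminus\cP_0$ is a \emph{fiber of dimension $k\ge1$}, with full-support \emph{anchor} $R\in\cP_0$, if $\cK\cup\{R\}$ is convex of dimension $k$ and $\Gamma(S)=\KL(S\|R)$ on $\cK$. A fiber of dimension one always exists. Indeed, for full-support $S\notin\cP_0$, take the segment $(R_S,S]$, along which the ratio to $R_S$ remains an e-variable.

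\begin{lemma}[Local dimension]\label{lem:dimension}
Let $\cP_0$ be the ball.
\begin{enumerate}[label=(\alph*)]
\item Every $S\notin\cP_0$ has a sufficient partition with $k(S)+1$ cells.
\item Lebesgue-almost every $S\notin\cP_0$ is regular. Given a regular $S$, the regular alternatives with the same sets $I_\pm$ and the same conditional laws on these sets form a fiber of dimension $k(S)$.
\item The maximum of $k(S)$ is $k_*=d-\min\{|I|:P(I)>\epsilon_0\}$, and it is attained at a regular $S$.
\end{enumerate}
\end{lemma}

\subsection{The staggered process and its expected stopping time}

Let $N_i(t)$ count the occurrences of $i$ among $X_1,\dots,X_t$, and let $\bar S_t=N(t)/t$. Set
\[
\widehat U_{t,i}=\frac{N_i(t)+1/2}{t+d/2},\qquad
W_n^{(j)}=\prod_{t=m_j+1}^nE_{\widehat U_{t-1}}(X_t),\qquad
M_n=\sum_{j\ge0}w_jW_n^{(j)},
\]
where empty products equal one and
\[
w_j=\frac1{1+\log(j+1)}-\frac1{1+\log(j+2)}.
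\]
The weights sum to one, so $M$ is a test supermartingale. It does not depend on $\alpha$.

All accounts place the same bet, and differ only in when they begin. A plug-in bet that runs from time $m$ to time $n$ loses about $\frac{d-1}2\log(n/m)$ nats to learning. Starting at once makes this loss of order $\log(1/\Gamma)$. The account that waits for about $d/\Gamma$ observations avoids it, and gives up only $O(d)$ nats of growth by waiting.

\begin{theorem}[Finite-sample bound]\label{thm:finite}
For $\alpha\in(0,1)$ and $S\notin\cP_0$, put $H=L+x(S)+2\log x(S)+d+\kappa$. Then
\[
\Gamma(S)\,\E_S\tau_\alpha(M)\le H+\frac{d-1}2\log\Big(1+\frac{2H}d\Big)+2d+\kappa .
\]
\end{theorem}

The null enters only through the additive term $\kappa$, which bounds the overshoot. At regular alternatives the same process also adapts to the local dimension.

\begin{proposition}[Second-order Wald bound]\label{prop:wald}
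For the ball and every regular $S$, as $\alpha\downarrow0$,
\[
\Gamma(S)\,\E_S\tau_\alpha(M)\le L+\frac{k(S)}2\log L+O_S(1).
\]
\end{proposition}

\section{The optimal expected stopping time at every scale}\label{sec:optimal}

A \emph{spending sequence} of level $\alpha$ is a sequence $a=(a_j)_{j\ge0}$ of positive numbers with $\sum_ja_j\le\alpha$. Define
\begin{equation}\label{eq:profile}
u_j=\sum_{i\ge j}a_i,\qquad\Phi_k(b)=b+\frac k2\log(1+b),\qquad
T_k^a(j)=(1-\alpha+u_j)\,\Phi_k\big(\log(1/a_j)\big).
\end{equation}
Here $a_j$ is the error probability assigned to scale $j$. The factor $\Phi_k(\log(1/a_j))$ is the cost of rejecting with this budget while learning $k$ parameters. The remaining budget $\alpha-u_j$ is not needed from scale $j$ onward, so it can be spent on earlier rejections. This accounts for the first factor.

\subsection{Spending the whole error budget}

\begin{theorem}[Achievability]\label{thm:upper}
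There is a constant $C$, depending only on $d$ and $\kappa$, with the following property. For every $\alpha\in(0,1)$ and every nonincreasing spending sequence $a$ of level $\alpha$, some level-$\alpha$ test $\tau$ satisfies
\[
\Gamma(S)\,\E_S\tau\le T^a_{k(S)}(j(S))+C\qquad\text{for all }S\notin\cP_0 .
\]
\end{theorem}

The test runs one account for each partition and scale. These accounts use less error probability than they are allotted, by an amount that depends on the unknown null law. At sparse checkpoints the test estimates this amount and spends it through a randomized rejection.

\subsection{A matching lower bound}

Let $\cK$ be a fiber of dimension $k$, and put $\cK_j=\{S\in\cK:j(S)=j\}$. Let $\nu$ be the measure on $\cK$ with density $\Gamma^{-k/2}$ with respect to $k$-dimensional Lebesgue measure. It gives comparable mass to all large scales.

\begin{theorem}[Converse]\label{thm:lower}
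There are constants $c>0$, $C$ and $j_1$, depending only on $\cP_0$ and $\cK$, such that $\nu(\cK_j)\ge c$ for $j\ge j_1$ and the following holds. For every $\alpha\in(0,1)$ and every level-$\alpha$ test $\tau$, there is a spending sequence $a$ of level $\alpha$ with
\begin{equation}\label{eq:converse}
\nu\big\{S\in\cK_j:\ \Gamma(S)\,\E_S\tau<T_k^a(j)-C(1+y)\big\}\le e^{-y}\qquad\text{for all }j\ge0,\ y\ge0 .
\end{equation}
In particular, after enlarging $C$, every $\cK_j$ with $j\ge j_1$ contains an alternative of cost at least $T_k^a(j)-C$.
\end{theorem}

The sequence in the converse need not be monotone. This makes no difference to worst-case performance up to a given scale.

\begin{corollary}[Every test is matched]\label{cor:complete}
Fix a fiber $\cK$ of dimension $k$. For every level-$\alpha$ test $\tau$, Theorem~\ref{thm:upper} supplies a level-$\alpha$ test $\widetilde\tau$ such that, whenever $k(S)\le k$ and $j(S)\ge j_1$,
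\[
\Gamma(S)\E_S\widetilde\tau\le C+\sup\{\Gamma(S')\E_{S'}\tau:\ S'\in\cK,\ j(S')\le j(S)\}.
\]
The constant depends only on $\cP_0$ and $\cK$.
\end{corollary}

\subsection{One family of tests for both asymptotic regimes}

For small $\gamma>0$, write
\[
F_{\alpha,k}(\gamma)=(1-\alpha)\big[\log\log(1/\gamma)+(2+k/2)\log\log\log(1/\gamma)\big].
\]

\begin{corollary}[Exact Wald and Farrell expansions]\label{cor:main}
There are level-$\alpha$ tests $\tau_\alpha^\star$ such that, for all $\alpha\in(0,1)$ and $S\notin\cP_0$, with $x=x(S)$,
\begin{equation}\label{eq:star}
\Gamma(S)\E_S\tau^\star_\alpha\le(1-\alpha)\Big[x+\min\{L+2\log x,\ 2\log(x+1/\alpha)\}+\frac{k(S)}2\log(x+L)\Big]+C,
\end{equation}
where $C$ depends only on $d$ and $\kappa$. They are optimal in the following senses.
\begin{enumerate}[label=(\alph*)]
\item \emph{Wald.} For the ball, the cost of $\tau_\alpha^\star$ at every $S$ is at most $L+\frac{k(S)}2\log L+O_S(1)$ as $\alpha\downarrow0$. Every family $(\tau_\alpha)$ of level-$\alpha$ tests satisfies, for Lebesgue-almost every $S\notin\cP_0$,
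\[
\limsup_{\alpha\downarrow0}\Big[\Gamma(S)\E_S\tau_\alpha-L-\frac{k(S)}2\log L\Big]>-\infty .
\]
\item \emph{Farrell.} For every $\alpha$, every level-$\alpha$ test $\tau$ and every fiber $\cK$ of dimension $k$,
\begin{align*}
\limsup_{\Gamma(S)\downarrow0}\big[\Gamma(S)\E_S\tau^\star_\alpha-F_{\alpha,k(S)}(\Gamma(S))\big]&\le C,\\
\limsup_{S\in\cK,\ \Gamma(S)\downarrow0}\big[\Gamma(S)\E_S\tau-F_{\alpha,k}(\Gamma(S))\big]&\ge-C_{\cK}.
\end{align*}
Neither constant depends on $\alpha$ or $\tau$.
\item \emph{Joint limit.} For $\alpha\le1/2$ and $\gamma$ below a constant depending on $\cP_0$, the minimum over level-$\alpha$ tests of $\sup_{\Gamma(S)\ge\gamma}\Gamma(S)\E_S\tau$ is
\[
(1+o(1))(1-\alpha)\big[L+\log\log(1/\gamma)\big]
\]
as the bracket tends to infinity. The test $\tau_\alpha^\star$ attains this without knowing $\gamma$.
\end{enumerate}
\end{corollary}

Thus the sharp Farrell constant is $1-\alpha$ for all the convex nulls considered here, and it is attained. For the ball, Lemma~\ref{lem:dimension} makes the two bounds in (b) match on the fiber through each regular alternative. The worst case over the whole complement is $F_{\alpha,k_*}(\Gamma)+O(1)$.

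The coefficient $2$ has a simple explanation. Summability alone would allow $a_j\asymp1/(j\log^{1+\delta}j)$ for any $\delta>0$, which suggests the coefficient $1+\delta$. But this choice holds back $u_j\asymp\log^{-\delta}j$ of the budget, and in \eqref{eq:profile} the reserve is multiplied by about $\log j$. The product is bounded only for $\delta\ge1$.

\section{Exact $O(\log d)$ dynamic implementation}\label{sec:impl}

The open accounts of $M$ all receive the same factor, so their total capital can be stored as one number. With $A_0=0$,
\[
A_n=\Big(A_{n-1}+\sum_jw_j\one\{m_j=n-1\}\Big)E_{\widehat U_{n-1}}(X_n),\qquad
M_n=A_n+\frac1{1+\log(J_n+1)},
\]
where $J_n=\min\{j:m_j\ge n\}$. For the ball and any positive pseudocounts, \citet[Theorem 4.5]{saha2026} maintain the factor $E_{\widehat U_n}$ in $O(\log d)$ worst-case time per observation, with $O(d\log d)$ initialization and $O(d)$ memory. The recursion adds constant work, which proves the following.

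\begin{proposition}\label{prop:comp}
For the ball, $M$ can be maintained exactly with $O(d\log d)$ initialization, $O(d)$ memory and $O(\log d)$ worst-case time per observation, counting arithmetic operations and logarithms at unit cost.
\end{proposition}

One coin flip brings this efficient process arbitrarily close to the sharp Farrell constant. Reject at time one with probability $\alpha-\eta$, and otherwise use $\tau_\eta(M)$. The level is at most $\alpha$, and by Theorem~\ref{thm:finite} the constant is at most $1-\alpha+\eta$.

\section{Discussion}\label{sec:disc}

For the total variation ball, we have determined the cost of not knowing the alternative up to a bounded number of nats. The test of Theorem~\ref{thm:upper} serves to locate this limit. It is randomized, depends on $\alpha$, and is not computationally efficient. The process $M$ is the one suited to applications.

Two questions remain open. For nulls with a curved boundary, our bounds match only to first order, because the upper bound uses $d-1$ while a fiber may have smaller dimension. We also have not determined the best dependence of the bounded remainder on $d$, which matters for large alphabets.

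\appendix
\section{Omitted Proofs}\label{app:proofs}

The constants $c,C$ may change from line to line. They never depend on $\alpha$, the scale, the test or the spending sequence. We write $|\cdot|$ for the Euclidean norm, and $\Gamma$ for $\Gamma(S)$ when $S$ is fixed.

\subsection{Omitted proofs from Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:dimension}]
(a) For full-support $S$, let $\pi$ consist of $I_-$, $I_+$ and the remaining singletons. Then $E_S$ is constant on cells, so it is an e-variable for the merged null. Hence $\Gamma_\pi(S)\ge\sum_iS_i\log E_S(i)=\Gamma(S)$, and data processing gives equality.

If $S$ has a zero coordinate, choose full-support $U_n\to S$ with $k(U_n)=k(S)$ and a common partition $\pi$. The functions $\Gamma$ and $\Gamma_\pi$ are finite, convex and lower semicontinuous on a simplex, and are therefore continuous. So $\pi$ is sufficient for $S$.

(b) By \eqref{eq:thresholds},
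\begin{equation}\label{eq:cpm}
c_-=\frac{S(I_-)}{P(I_-)-\epsilon_0},\qquad c_+=\frac{S(I_+)}{P(I_+)+\epsilon_0}.
\end{equation}
These formulas remain true if tied coordinates are removed from $I_\pm$. A tie thus places $S$ on one of finitely many hyperplanes.

Fix a regular $S$ and put $R=R_S$. Then $R_i<P_i$ on $I_-$, $R_i>P_i$ on $I_+$, and $R_i=P_i$ elsewhere. Also $R(I_\pm)=P(I_\pm)\pm\epsilon_0$, and $R$ has the same conditional laws as $S$ on $I_\pm$. So $R$ is determined by these sets and conditional laws.

Let $\cK$ be the set of probability vectors $S'_i=R_iE(i)$, where $E$ equals $e_\pm$ on $I_\pm$ for some $0<e_-<e_+$ and lies strictly between $e_-$ and $e_+$ elsewhere. Normalization forces $e_-<1<e_+$. Hence $S'(I_+)>P(I_+)+\epsilon_0$ and $S'\notin\cP_0$. Substitution shows that $e_\pm$ solve \eqref{eq:thresholds} for $S'$. So $S'$ is regular, has the same sets $I_\pm$, and has $R_{S'}=R$. Conversely, every regular alternative with these sets and conditional laws lies in $\cK$. Finally, $\cK\cup\{R\}$ is convex, with $k(S)+1$ parameters and one linear constraint.

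(c) We always have $P(I_-)>\epsilon_0$ and $I_+\ne\emptyset$, so $k(S)=d+1-|I_-|-|I_+|\le k_*$. For equality, take a smallest set $I_-$ with $P(I_-)>\epsilon_0$. It is a proper subset by \eqref{eq:ball}, so we can take a singleton $I_+$ outside it. Form $R$ from $P$ by removing mass $\epsilon_0$ proportionally from $I_-$ and adding it to $I_+$. Then apply the construction in (b).
\end{proof}

\begin{lemma}[Redundancy up to a stopping time]\label{lem:kt}
Let $\widehat U_t$ be the predictor with pseudocounts $1/2$ on an alphabet of $k+1$ symbols, and let $S$ be any law on that alphabet. Let $m\ge1$, and let $\sigma\ge m$ be a bounded stopping time. With $Y=m\KL(\bar S_m\|S)+1/12$, we have $\E_SY\le k+1$ and
\[
\E_S\Big[\sum_{t=m}^{\sigma-1}\KL(S\|\widehat U_t)\,\Big|\,\cF_m\Big]\le\frac k2\log\frac{\E_S[\sigma\mid\cF_m]}m+Y .
\]
\end{lemma}

\begin{proof}
Put $r_n=\sum_{t<n}\log\{S(X_{t+1})/\widehat U_t(X_{t+1})\}$ and
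\[
\rho_n=r_n+n\KL(\bar S_n\|S)=\sum_iN_i(n)\log\frac{N_i(n)}n-\sum_{t<n}\log\widehat U_t(X_{t+1}).
\]
Let $f(y)=\int_y^{y+1}\log v\,dv=(y+1)\log(y+1)-y\log y-1$. By concavity, $f(y)\le\log(y+1/2)$. If $X_{t+1}=i$ and $t\ge1$, then
\begin{align*}
\rho_{t+1}-\rho_t&=f(N_i(t))-\log\big(N_i(t)+\tfrac12\big)+\log\big(t+\tfrac{k+1}2\big)-f(t)\\
&\le\int_t^{t+1}\Big(\frac{t+(k+1)/2}v-1\Big)dv
\le\frac k2\log\Big(1+\frac1t\Big)+\frac1{12t(t+1)} .
\end{align*}
The last step uses Stirling's inequality $(t+\frac12)\log(1+1/t)\le1+1/(12t(t+1))$. Summing over $t$ gives $r_n-r_m\le\frac k2\log(n/m)+Y$ for all $n\ge m$. The increment $r_{t+1}-r_t$ has conditional mean $\KL(S\|\widehat U_t)$, so optional stopping and Jensen's inequality prove the display. Bounding KL by the $\chi^2$ divergence gives $\E_S[m\KL(\bar S_m\|S)]\le k$.
\end{proof}

For a partition $\pi$, let $W^{\pi,j}$ be the account $W^{(j)}$ built from the merged observations and the merged null. Its factors are e-variables for $\cP_0$.

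\begin{lemma}[One account]\label{lem:account}
Let $S\notin\cP_0$, $j=j(S)$ and $m=m_j$. Let $\pi$ be sufficient for $S$, with $k+1$ cells. For $B>0$ and $\lambda\ge0$, put
\[
\sigma=\inf\{n>m:\log W_n^{\pi,j}\ge B+\lambda(n-m)\},\qquad z=\Gamma\,\E_S[\sigma-m\mid\cF_m].
\]
There is an $\cF_m$-measurable $Y\ge0$ with $\E_SY\le d$ such that, with $G=B+\kappa+Y$:
\begin{enumerate}[label=(\alph*)]
\item if $\lambda=0$, then $z\le G+\frac k2\log(1+2G/d)$;
\item if $B\ge2$ and $\lambda=1/(mB)$, then $z\le\Phi_k(B)+C(1+Y)$, where $C$ depends only on $d$ and $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $z_n$ as $z$, with $\sigma$ replaced by $\sigma\wedge n$. Each log factor is at most $\kappa$, so
\[
\log W^{\pi,j}_{\sigma\wedge n}-\lambda(\sigma\wedge n-m)\le B+\kappa .
\]
Take conditional expectations, and apply \eqref{eq:mismatch} and Lemma~\ref{lem:kt} on the merged alphabet. Since $m\Gamma\ge d$, this gives
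\begin{equation}\label{eq:self}
(1-\lambda/\Gamma)z_n\le G+\frac k2\log(1+z_n/d).
\end{equation}
The last term is at most $z_n/2$. In case (a), we get $z_n\le2G$ and substitute this back into \eqref{eq:self}. In case (b), $\lambda/\Gamma\le1/(2B)\le1/4$. Hence $z_n\le4G$, and
\[
z_n\le G+\frac{2G}B+\frac k2\log(1+4G/d)\le\Phi_k(B)+C(1+Y).
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $j=j(S)$, the partition into singletons, $\lambda=0$ and $B=\log(1/(\alpha w_j))$. Since $M\ge w_jW^{(j)}$, we have $\tau_\alpha(M)\le\sigma$. Also $w_j\ge1/((j+2)x(S)^2)$, so $\E_SG\le H$. Take expectations in Lemma~\ref{lem:account}(a), use concavity, and add $\Gamma m_j\le2d+\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wald}]
Let $\pi$ be the partition in Lemma~\ref{lem:dimension}(a). For $U$ in a small neighborhood of $S$, the formulas \eqref{eq:cpm}, with $U$ in place of $S$, still solve \eqref{eq:thresholds}. So $E_U$ is constant on the cells of $\pi$, and equals $U^\pi/R_U^\pi$ there. As in \eqref{eq:mismatch}, its expected logarithm is at least $\Gamma-\KL(S^\pi\|U^\pi)$.

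Let $V_t$ be the predictor with pseudocounts $1/2$ on the merged alphabet. Then $|V_t-\widehat U_t^\pi|\le C_S/t$. If $\widehat U_t$ is in the neighborhood, the inequality $\log v\le v-1$ gives
\[
\KL(S^\pi\|\widehat U_t^\pi)-\KL(S^\pi\|V_t)\le\sum_{I\in\pi}\frac{(S(I)-\widehat U_t(I))(V_t(I)-\widehat U_t(I))}{\widehat U_t(I)}\le\frac{C_S|\widehat U_t-S|}t .
\]
The right side has mean $O(t^{-3/2})$. The probability that $\widehat U_t$ is outside the neighborhood is exponentially small in $t$, and in that case $\KL(S\|\widehat U_t)\le\log(2t+d)$. Therefore
\[
\sum_iS_i\log E_{\widehat U_t}(i)\ge\Gamma-\KL(S^\pi\|V_t)-\eta_t,\qquad\eta_t\ge0,\quad\sum_t\E_S\eta_t<\infty .
\]
Repeat the proof of Lemma~\ref{lem:account}(a) for $W^{(j(S))}$, with unconditional expectations and $B=\log(1/(\alpha w_{j(S)}))$. We obtain \eqref{eq:self} with $\lambda=0$, $k=k(S)$ and $G=L+O_S(1)$, and the claim follows.
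\end{proof}

\subsection{Omitted proofs from Section 3}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{A base test.} Put
\[
a_j'=\frac1{16}\Big(a_j+\frac\alpha{(j+1)(j+2)}\Big),\qquad u_j'=\sum_{i\ge j}a_i',\qquad B_j=\log\frac K{a_j'},
\]
where $K$ is the number of partitions with at least two cells. The sequence $a'$ is nonincreasing and has sum at most $\alpha/8$. In particular $a'_j\le1/(j+1)$. Moreover, $u'_j\le u_j+1/(j+1)$ and
\begin{equation}\label{eq:Bj}
2\le B_j\le C+\min\{\log(1/a_j),\ L+2\log(j+2)\}.
\end{equation}
Define
\[
\sigma_{\pi,j}=\inf\Big\{n>m_j:\log W_n^{\pi,j}\ge B_j+\frac{n-m_j}{m_jB_j}\Big\},\qquad\tau_0=\inf_{\pi,j}\sigma_{\pi,j}.
\]
By Ville's inequality, every $R\in\cP_0$ satisfies
\[
\Pp_R(n<\tau_0<\infty)\le\sum_ja_j'\exp\Big\{-\frac{(n-m_j)_+}{m_jB_j}\Big\}.
\]
So $\tau_0$ has level $\alpha/8$. Let $n_r=2^{r^2}$ for $r\ge1$. When $n=n_r$ and $j\le r^2-r$, the inequality $e^{-v}\le1/v$ bounds the $j$th term by $a'_jB_j2^{j+1-r^2}\le C2^{j-r^2}$. Hence, for a suitable constant $C_1$,
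\begin{equation}\label{eq:reserve}
\Pp_R(n_r<\tau_0<\infty)\le v_r:=u'_{r^2-r}+C_12^{-r}.
\end{equation}

\textbf{Spending the unused budget.} Let $r_0=\lceil\log_2(2/\alpha)\rceil$ and $q_r=\alpha-v_r-2^{-r}$. Starting from $\tau^{(r_0)}=\tau_0$, we define $\tau^{(r+1)}$ from $\tau^{(r)}$ as follows. Put
\[
D_r=\{\tau^{(r)}\le n_r\},\qquad p_r=\Pp\big(D_r\mid N(n_{r+1})\big).
\]
Given the counts, all orderings of the data are equally likely. So $p_r$ is a statistic that does not depend on the sampling law. On $D_r^c$, reject at time $n_{r+1}$ with probability $(q_r-p_r)_+/(1-p_r)$, using a fresh random number. (The probability is zero if $p_r=1$.) Let $\tau^{(r+1)}$ be the earlier of this rejection and $\tau^{(r)}$, and let $\tau=\inf_r\tau^{(r)}$.

Given the counts, the new rejection has probability $(q_r-p_r)_+$. Thus, for \emph{every} $S\in\Delta_d$ and $r\ge r_0$,
\begin{equation}\label{eq:spent}
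\Pp_S(\tau\le n_{r+1})\ge\E_S\max\{p_r,q_r\}\ge q_r .
\end{equation}

\textbf{Validity.} Fix $R\in\cP_0$ and put $\beta_r=\Pp_R(\tau^{(r)}<\infty)$. The variable $p_r$ is a U-statistic of order $n_r$ in $n_{r+1}$ observations, with kernel in $[0,1]$ and mean $\Pp_R(D_r)$. The variance of a U-statistic is at most the variance of its kernel, multiplied by the ratio of its order to the sample size \citep{hoeffding1948}. Therefore $\E_R|p_r-\Pp_R(D_r)|\le2^{-r-1}$.

All randomized rejections in $\tau^{(r)}$ occur by time $n_r$, so \eqref{eq:reserve} gives $\Pp_R(D_r)\ge\beta_r-v_r$. Consequently,
\[
\beta_{r+1}\le\beta_r+(q_r-\beta_r+v_r)_++2^{-r-1}=\max\{\beta_r,\ \alpha-2^{-r}\}+2^{-r-1}.
\]
Since $\beta_{r_0}\le\alpha/8\le\alpha-2^{-r_0}$, induction gives $\beta_r\le\alpha-2^{-r}$. Hence $\Pp_R(\tau<\infty)=\lim_r\beta_r\le\alpha$.

\textbf{Expected stopping time.} Fix $S\notin\cP_0$, put $j=j(S)$ and $k=k(S)$, and take a sufficient partition $\pi$ with $k+1$ cells. We have
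\[
\tau\le m_j+\one\{\tau>m_j\}(\sigma_{\pi,j}-m_j),
\]
and the indicator is $\cF_{m_j}$-measurable. Lemma~\ref{lem:account}(b) and \eqref{eq:scale} yield
\begin{equation}\label{eq:cost}
\Gamma\,\E_S\tau\le\Pp_S(\tau>m_j)\,\Phi_k(B_j)+C .
\end{equation}
By \eqref{eq:Bj}, $\Phi_k(B_j)\le\Phi_k(\log(1/a_j))+C$. It therefore suffices to show that
\[
\big\{\Pp_S(\tau>m_j)-(1-\alpha+u_j)\big\}\,\Phi_k(B_j)\le C .
\]

If $j<(r_0+1)^2$, the expression in braces is at most $\alpha$, and $\Phi_k(B_j)\le C(1+L)$. Their product is bounded.

Otherwise let $r=\lfloor\sqrt j\rfloor-1\ge r_0$, so that $n_{r+1}\le m_j$ and $j<(r+2)^2$. Then
\[
u'_{r^2-r}\le u'_j+\frac{5r+4}{r^2-r+1}\le u_j+\frac Cr .
\]
By \eqref{eq:spent}, the expression in braces is at most $C/r$. Since $L\le r_0\le r$, \eqref{eq:Bj} gives $\Phi_k(B_j)\le Cr$. The product is again bounded.
\end{proof}

For the converse, fix a fiber $\cK$ of dimension $k$ with anchor $R$. Because $R$ has full support, the quantities $\Gamma(S)$, $\chi^2(S\|R)$ and $|S-R|^2$ are comparable on $\cK$. Given a test $\tau$ and $S\in\cK$, put $m=m_{j(S)}$ and
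\[
Z_S=\begin{cases}
(\tau/m)^{1/2},&\tau\le m,\\[2pt]
(\tau/m)^{k/2}\,\big(1+\sqrt\tau\,|\bar S_\tau-S|\big)^{-k-1},&m<\tau<\infty,\\[2pt]
0,&\tau=\infty .
\end{cases}
\]
The mean $\E_RZ_S$ measures how much error probability the test devotes to $S$.

\begin{lemma}[One alternative]\label{lem:one}
If $b\ge0$ and $\E_RZ_S\le e^{-b}$, then $\Gamma\,\E_S\tau\ge\Pp_R(\tau>m)\,\Phi_k(b)-C$. The constant does not depend on $S$, $b$ or $\tau$.
\end{lemma}

\begin{proof}
We may assume that $\E_S\tau<\infty$ and $b>4(2d+\kappa)$. Then $n_0:=b/(4\Gamma)$ exceeds $m$. Put
\[
\ell_n=\sum_{t\le n}\log\frac{S(X_t)}{R(X_t)},\qquad\zeta_n=n(\bar S_n-S),\qquad\xi=b+\log Z_S-\ell_\tau .
\]
Wald's identity gives $\Gamma\,\E_S\tau=\E_S\ell_\tau$. A change of measure gives $\E_Se^\xi\le1$ and $\E_Se^{-\ell_\tau}\le1$. Under $S$, the process $\zeta_n$ is a martingale with $\E_S|\zeta_n|^2\le n$.

\textbf{Stopping by time $m$.} Under $R$, the martingale $e^{\ell_n}-1$ has second moment $(1+\chi^2(S\|R))^n-1$. By \eqref{eq:scale}, this is at most $Cn/m$ for $n\le m$. Doob's inequality on the blocks $(m2^{-i-1},m2^{-i}]$ gives
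\[
\E_R\max_{1\le n\le m}(m/n)^{1/2}(e^{\ell_n}-1)^2\le C\sum_{i\ge0}2^{-i/2}\le C .
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:early}
\Pp_S(\tau\le m)-\Pp_R(\tau\le m)=\E_R[e^{\ell_\tau}-1;\tau\le m]\le C(\E_RZ_S)^{1/2}\le Ce^{-b/2}.
\end{equation}

\textbf{Stopping between $m$ and $n_0$.} Since $v\log^2v\le(v-1)^2$, we have $\operatorname{Var}_S(\ell_1)\le\chi^2(S\|R)\le C\Gamma$. By Kolmogorov's maximal inequality, outside an event of $\Pp_S$-probability $C/b$,
\[
\ell_n\le b/2\quad\text{and}\quad|\zeta_n|\le b\sqrt m\qquad\text{for all }n<n_0 .
\]
If these bounds hold and $m<\tau<n_0$, then $\xi\ge b/2-(k+1)\log(1+b)$. By Markov's inequality, this has probability at most $(1+b)^{k+1}e^{-b/2}\le C/b$. Together with \eqref{eq:early}, we obtain
\begin{equation}\label{eq:late}
\Pp_S(\tau\ge n_0)\ge\Pp_R(\tau>m)-C/b .
\end{equation}

\textbf{Stopping after $n_0$.} Let $V=\sup_{n\ge n_0}(n_0/n)^{1/4}|\zeta_n|/\sqrt n$. Doob's inequality on the blocks $[2^in_0,2^{i+1}n_0)$ gives $\E_SV^2\le8\sum_{i\ge0}2^{-i/2}$. On $\{\tau\ge n_0\}$,
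\[
1+\sqrt\tau\,|\bar S_\tau-S|\le(1+V)(\tau/n_0)^{1/4}.
\]
Since $(k+1)/4\le k/2$, it follows on this event that
\[
\log Z_S\ge\frac k2\log\frac{n_0}m-(k+1)V\ge\frac k2\log(1+b)-C-(k+1)V .
\]
Thus $\ell_\tau\ge\Phi_k(b)-C-(k+1)V-e^\xi$ on $\{\tau\ge n_0\}$. On the complement we use $\ell_\tau\ge-e^{-\ell_\tau}$. Taking expectations gives
\[
\E_S\ell_\tau\ge\Pp_S(\tau\ge n_0)\,\Phi_k(b)-C .
\]
Now apply \eqref{eq:late} and $\Phi_k(b)\le Cb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The mass of each scale.} The set $\cK_j$ lies within distance $C2^{-j/2}$ of $R$, and $\Gamma\ge d2^{-j}$ on it. So $\nu(\cK_j)\le C$. By convexity, $\cK$ contains a truncated $k$-dimensional cone with vertex $R$. Also $\Gamma(S)\sim\frac12\chi^2(S\|R)$ as $S\to R$ in $\cK$. For large $j$, the set $\cK_j$ therefore contains the part of this cone where $1.2\,d\le2^{j-1}\chi^2(S\|R)\le1.8\,d$. By scaling, $\nu(\cK_j)\ge c$ for all $j\ge j_1$.

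\textbf{Extracting a spending sequence.} Put $h_j=(\tau/m_j)^{1/2}\one\{\tau\le m_j\}$ and
\[
\Lambda_j=h_j+\int_{\cK_j}Z_S\,\nu(dS).
\]
If $\tau\le m_j$, then $\sum_{i\ge j}\Lambda_i\le C\sum_{i\ge j}h_i\le Ch_j$.

Next suppose only that $\tau<\infty$. By the same geometric sum, the scales with $m_i\ge\tau$ contribute at most $C$ to $\sum_i\Lambda_i$. Since $m_{j(S)}\Gamma(S)\ge1$, the other scales together contribute at most
\[
\int_{\cK}\tau^{k/2}\big(1+\sqrt\tau\,|\bar S_\tau-S|\big)^{-k-1}dS\le\int_{\mathbb R^k}(1+|v|)^{-k-1}dv<\infty .
\]
Here we projected $\bar S_\tau$ onto the affine hull of $\cK$. All $\Lambda_i$ vanish when $\tau=\infty$. So there is a constant $C_2$ with
\[
\sum_{i\ge0}\Lambda_i\le C_2\one\{\tau<\infty\},\qquad
\sum_{i\ge j}\Lambda_i\le C_2\big(\one\{m_j<\tau<\infty\}+\Lambda_j\big).
\]
Define $a_j=(\E_R\Lambda_j+\alpha2^{-j})/(C_2+2)$. By the first inequality, $a$ is a spending sequence of level $\alpha$. By the second, $u_j\le\Pp_R(m_j<\tau<\infty)+Ca_j$. Since $\Pp_R(\tau=\infty)\ge1-\alpha$, we conclude that
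\begin{equation}\label{eq:survive}
\Pp_R(\tau>m_j)\ge1-\alpha+u_j-Ca_j .
\end{equation}

\textbf{Conclusion.} We have $\int_{\cK_j}\E_RZ_S\,\nu(dS)\le(C_2+2)a_j$. By Markov's inequality, $\E_RZ_S\le e^{-b}$ outside a subset of $\cK_j$ of measure at most $e^{-y}$, where
\[
b=\log(1/a_j)-y-\log(C_2+2).
\]
If $b<0$, then $T_k^a(j)\le C(1+y)$ and there is nothing to prove. Otherwise, combine Lemma~\ref{lem:one} with \eqref{eq:survive}. The function $\Phi_k$ is Lipschitz and $a_j\Phi_k(\log(1/a_j))$ is bounded, so the cost at $S$ is at least $T_k^a(j)-C(1+y)$. For the last assertion of the theorem, fix $y$ with $e^{-y}<c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Take $a$ from Theorem~\ref{thm:lower}, and put
\[
\widetilde a_j=\frac{\min\{a_i:j_1\le i\le\max(j,j_1)\}}{j_1+1}.
\]
This is a nonincreasing spending sequence of level $\alpha$. If $j\ge j_1$ and the minimum is attained at $i$, then $\widetilde u_j\le u_j\le u_i$. Hence $T_k^{\widetilde a}(j)\le T_k^a(i)+C$. Apply Theorem~\ref{thm:upper} to $\widetilde a$, and the last assertion of Theorem~\ref{thm:lower} at scale $i$.
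\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
\textbf{Upper bounds.} Choose $a_j=u_j-u_{j+1}$, where
\[
u_j=\frac12\Big(\frac\alpha{1+\log(j+1)}+\frac1{1/\alpha+\log(j+1)}\Big).
\]
Then $u_0=\alpha$, and $a$ is nonincreasing because $u$ is convex. With $x=1+\log(j+2)$,
\[
a_j\ge\frac1{2(j+2)}\Big(\frac\alpha{x^2}+\frac1{(x+1/\alpha)^2}\Big),\qquad u_j\le\frac C{x+1/\alpha}.
\]
The first inequality gives
\[
\log(1/a_j)\le x+\min\{L+2\log x,\ 2\log(x+1/\alpha)\}+C\le C(x+L).
\]
The second then gives $u_j\Phi_k(\log(1/a_j))\le C$. Theorem~\ref{thm:upper} proves \eqref{eq:star}, and the upper bounds in (a)--(c) follow from it.

\textbf{Lower bound in (a).} Since $a_j\le\alpha$, for $L\ge1$ we have
\[
T_k^a(j)\ge(1-\alpha)\Phi_k(L)\ge L+\tfrac k2\log L-C .
\]
Fix a sequence $\alpha_n\downarrow0$ and a fiber from Lemma~\ref{lem:dimension}(b). By \eqref{eq:converse} and Fatou's lemma, the set of $S\in\cK_j$ at which the bracket in (a) tends to $-\infty$ along $\alpha_n$ has measure at most $e^{-y}$ for every $y$. It is therefore null in the fiber.

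The exceptional set in $\Delta_d$ is Borel, because $\E_S\tau=\sum_{n\ge0}\Pp_S(\tau>n)$ is a sum of polynomials in $S$. On the open set of regular alternatives with given $I_\pm$, the cell probabilities and the two conditional laws are smooth coordinates. The fibers are the slices on which the conditional laws are fixed. Fubini's theorem completes the proof.

\textbf{Lower bound in (b).} We claim that every spending sequence satisfies
\begin{equation}\label{eq:io}
T_k^a(j)\ge(1-\alpha)\big[\log j+(2+k/2)\log\log j\big]-k\qquad\text{for infinitely many }j .
\end{equation}
Suppose that the inequality fails for all $j\ge J\ge3$. Write $b=\log(1/a_j)$ and $t=\log j$. Dividing by $1-\alpha$ gives
\[
\Phi_k(b)+u_jb<t+(2+k/2)\log t-k .
\]
If $b\ge t/2$, then $\frac k2\log(1+b)\ge\frac k2\log t-k$, and so
\[
b\le t+2\log t-u_jt/2 .
\]
If $b<t/2$, the same inequality holds because $u_j\le1$.

Put $s=\inf_{j\ge J}u_j\log j\in[0,\infty)$. We have shown that $a_j\ge e^{s/2}/(j\log^2j)$ for all $j\ge J$. Summing gives $u_j\ge e^{s/2}/\log j$ for all $j\ge J$, and hence $s\ge e^{s/2}$. No real number satisfies this inequality, so \eqref{eq:io} holds.

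Combine \eqref{eq:io} with the last assertion of Theorem~\ref{thm:lower}. Since $j(S)\sim\log_2(1/\Gamma(S))$, this proves (b).

\textbf{Lower bound in (c).} Fix any fiber. Let $J=\lfloor\log_2(d/\gamma)\rfloor$, with $\gamma$ small enough that $J\ge2j_1+2$. Some $j\in[j_1,J]$ has $a_j\le2\alpha/J$, and every $S\in\cK_j$ has $\Gamma(S)\ge\gamma$. By Theorem~\ref{thm:lower}, one of these alternatives has cost at least $(1-\alpha)(L+\log J)-C$.
\end{proof}

\section{Mixture over the faces of a polytope}\label{app:poly}

The local dimension has a geometric meaning that applies beyond total variation. Let $\cP_0\subsetneq\Delta_d$ be a polytope containing a full-support vector. Examples include Huber contamination neighborhoods and nulls defined by finitely many moment constraints. For full-support $S\notin\cP_0$, let $G$ be the smallest face of $\cP_0$ containing $R_S$, and redefine $k(S)=d-1-\dim G$.

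\begin{proposition}
Every full-support $S\notin\cP_0$ lies in a fiber of dimension $k(S)$, so Theorem~\ref{thm:lower} applies with this dimension. For each $\delta>0$, the conclusion of Theorem~\ref{thm:upper} holds with this $k(S)$ at all alternatives with $\min_iS_i\ge\delta$. The test and the constant may depend on $\cP_0$ and $\delta$.
\end{proposition}

\begin{proof}
For a face $G$ containing a full-support vector, let
\[
Q_G=\{g\in[-1,\infty)^d:\ R\cdot g\le0\text{ on }\cP_0,\ \ R\cdot g=0\text{ on }G\}.
\]
This set is compact and convex. By polyhedral duality, it has dimension $k=d-1-\dim G$. Each $1+g$ with $g\in Q_G$ is an e-variable.

Now let $G$ be the face associated with $S$, and put $g_S=E_S-1$. The inequality $R\cdot g_S\le0$ is tight at the relative interior point $R_S$ of $G$, so $g_S\in Q_G$. The vectors $R_S(1+g)$ with $g\in Q_G\setminus\{0\}$ form a fiber of dimension $k$ containing $S$.

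Suppose that $\min_iS_i\ge\delta$, and let $j=j(S)$. Then $\delta\le1+g_S\le e^\kappa$ and $R_S\ge\delta e^{-\kappa}$ coordinatewise. Since
\[
\Gamma=\sum_iR_S(i)\big[(1+g_S(i))\log(1+g_S(i))-g_S(i)\big]\ge c|g_S|^2,
\]
\eqref{eq:scale} gives $|g_S|\le C_32^{-j/2}$, where $C_3$ depends only on $\cP_0$ and $\delta$. Let $\mu$ be the uniform law on $Q_{G,j}=Q_G\cap\{|g|\le C_32^{-j/2}\}$, and define the account
\[
W_n^{G,j}=\int\prod_{t=m_j+1}^n(1+g(X_t))\,\mu(dg).
\]

We use the shrinking argument of \citet{blum1999}. For $B\ge4$, put $\eta=B^{-1/2}$ and $A=(1-\eta)g_S+\eta Q_{G,j}$. Then $\mu(A)=\eta^k$. For $g\in A$, the numbers $y_i=(g(i)-g_S(i))/(1+g_S(i))$ satisfy
\[
y_i\ge-\tfrac12,\qquad\sum_iS_iy_i=R_S\cdot(g-g_S)=0,\qquad\sum_iS_iy_i^2\le C\eta^2\Gamma .
\]
The inequality $\log(1+y)\ge y-y^2$ gives $\sum_iS_i\log(1+g(i))\ge\Gamma(1-C/B)$. Restrict the mixture to $A$ and apply Jensen's inequality. Then $\log W_n^{G,j}+\frac k2\log B$ dominates a random walk started at time $m_j$, with bounded increments of mean at least $\Gamma(1-C/B)$ and maximum at most $\kappa$.

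Let $\sigma$ be the first $n>m_j$ at which $\log W_n^{G,j}\ge B+(n-m_j)/(m_jB)$. For $B$ above a constant $B_0$, Wald's identity gives
\[
\Gamma\,\E_S[\sigma-m_j\mid\cF_{m_j}]\le\frac{B+\frac k2\log B+\kappa}{1-C/B}\le\Phi_k(B)+C .
\]
This is the conclusion of Lemma~\ref{lem:account}(b), the only property of the accounts, besides validity, used in the proof of Theorem~\ref{thm:upper}. That proof now applies with faces in place of partitions, after increasing the constant $16$ so that every $B_j\ge B_0$.
\end{proof}

\end{document}
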